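\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{introthm}{Theorem}
\newtheorem*{introcor}{Corollary}
\newtheorem*{keylem}{Key Lemma}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[lem]{Definition}
\newtheorem{exmp}[lem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Cx}{\C^\times}
\newcommand{\Cxh}{\C^\times_\hbar}
\newcommand{\oh}{\mathcal{O}}
\newcommand{\ok}{\mathcal{K}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\BR}{\mathcal{R}}
\newcommand{\BT}{\mathcal{T}}
\newcommand{\BS}{\mathcal{S}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sE}{\mathcal{E}}
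\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\hT}{\widehat{T}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbM}{\mathbb{M}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\vir}{\mathrm{vir}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\End}{End}

\title{Shift operators, affine reflections, and Coulomb branches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chan, Chan and Lam characterized the quantized Coulomb branch algebra $\sA^\hbar_{G,\bN}$ as the largest space of rational difference operators whose shift operators, together with their flavour deformations, need no localization. We give a short proof that uses abelian shift operators only. The main point is that the shift operator of $k\alpha^\vee$ is congruent to the reflection $s_\alpha$ modulo the affine root $\alpha+k\hbar$, once a known denominator is cleared. The poles of a non-abelian shift operator then cancel in pairs. Maximality is read off from one Novikov coefficient for a vector bundle over $G/B$. This also shows that flavour deformations can be dropped from the characterization.
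\end{abstract}
\maketitle

\section*{Introduction}
\subsection*{Background and the main results}

Fix a connected complex reductive group $G$ and a representation $\bN$. Braverman, Finkelberg and Nakajima~\cite{BFN} attach to them the quantized Coulomb branch algebra $\sA^\hbar_{G,\bN}$. The main theorem of Chan, Chan and Lam~\cite{CCL} describes this algebra through quantum cohomology. It has two halves, regularity and maximality (Theorems~1 and~3 there). This paper gives a simpler proof of each.

\subsubsection*{Shift operators}
Choose a maximal torus and a Borel subgroup $T\subset B\subset G$, with Weyl group $W$ and coweight lattice $\Lambda$. Put $R=H_T^\bullet(\pt)[\hbar]$, and let the subscript $\loc$ indicate that all nonzero homogeneous elements of $R$ are inverted. The Coulomb branch algebra is a subalgebra of the algebra of rational difference operators
\[
\sD=\bigoplus_{\lambda\in\Lambda}R_\loc\,t^\lambda,\qquad t^\lambda t^\mu=t^{\lambda+\mu},\qquad t^\lambda\chi=(\chi+\chi(\lambda)\hbar)\,t^\lambda\quad(\chi\in H^2_T(\pt)),
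\]
which is denoted $(\oh^\hbar_{T^*\check T})_\loc$ in~\cite{CCL}. It is graded by $\deg t^\lambda=0$.

Let $X$ be a smooth semiprojective $G$-variety, as in Section~\ref{qh}. Counting sections of the $X$-bundle over $\PP^1$ defined by $\lambda\in\Lambda$ gives an operator $\bbS_\lambda$ on $H_T^\bullet(X)[\hbar]_\loc[[q,\tau]]$, where $q$ and $\tau$ are the Novikov and bulk variables. The usual definition assumes that $X^T$ is proper, but it makes sense in general (Definition~\ref{df:shift}). For $a=\sum a_\lambda t^\lambda\in\sD$, set
\[
\bbS_{G,X}(a)=\sum_\lambda a_\lambda\bbS_\lambda .
\]
This operator is \emph{regular} if it maps $H_G^\bullet(X)[\hbar]$ into $H_G^\bullet(X)[\hbar][[q,\tau]]$.

\begin{introthm}\label{thm:regular}
Suppose that there is a proper equivariant morphism $f\colon X\to\bN$. Then $\bbS_{G,X}(a)$ is regular for all $a\in\sA^\hbar_{G,\bN}$, and $\bbS_{G,X}$ restricts to a graded algebra homomorphism
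\[
\bbS_{G,\bN,X}\colon\sA^\hbar_{G,\bN}\longrightarrow\End^\bullet(H_G^\bullet(X)[\hbar])[[q,\tau]]
\]
commuting with the quantum connection. The fixed locus $X^T$ need not be proper.
\end{introthm}

In the $\hbar$-direction the commutation is up to the degree of $a$, as it must be since $\hbar\in\sA^\hbar_{G,\bN}$. The precise relations are in Corollary~\ref{cor:formal}.

\subsubsection*{Flavour symmetries and maximality}
A \emph{flavour symmetry} $\xi$ is an extension $1\to G\to\hG\to T_\xi\to1$, with $T_\xi$ a torus, such that $\hG$ acts on $\bN$ extending the action of $G$. Working equivariantly for $\hG$ and its maximal torus $\hT\supset T$, with the same lattice $\Lambda$, gives deformations $\sD^\xi$, $\sA^{\hbar,\xi}_{G,\bN}$ and $\bbS^\xi_{G,X}$. A \emph{lift} of $a\in\sD$ is an element of $\sD^\xi$ whose denominators remain nonzero when the flavour parameters are set to zero, and which then becomes $a$.

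For antidominant $\lambda$, let $\bN^{\lambda<0}\subset\bN$ be the sum of the weight spaces on which $\lambda$ is negative. This subspace is $B$-stable, and
\[
Y_\lambda=G\times_B\bN^{\lambda<0}\subset G/B\times\bN
\]
is smooth, semiprojective and proper over $\bN$. Every flavour symmetry acts on it. Only finitely many varieties arise in this way.

\begin{introthm}\label{thm:maximal}
Let $a\in\sD\setminus\sA^\hbar_{G,\bN}$. Then there is an antidominant $\lambda$ such that $\bbS_{G,Y_\lambda}(a)$ is not regular, and neither is $\bbS^\xi_{G,Y_\lambda}(\tilde a)$ for any flavour symmetry $\xi$ and any lift $\tilde a$ of $a$.
\end{introthm}

\begin{introcor}
For $a\in\sD$, the following are equivalent.
\begin{enumerate}
\item[(a)] $a\in\sA^\hbar_{G,\bN}$.
\item[(b)] For every flavour symmetry $\xi$, some lift $\tilde a$ has $\bbS^\xi_{G,X}(\tilde a)$ regular for all $X$ that are $\hG$-equivariantly proper over $\bN$.
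\item[(c)] $\bbS_{G,X}(a)$ is regular for all $X$ that are $G$-equivariantly proper over $\bN$.
\end{enumerate}
\end{introcor}

The equivalence of (a) and (b) is the characterization in~\cite{CCL}. That (c) implies (a) is a strengthening of it. Our proofs also give regularity and maximality for the deformed algebras $\sA^{\hbar,\xi}_{G,\bN}$.

\subsection*{The proof of regularity}
Equivariant cohomology is free over $R$, so we can exclude poles one hypersurface at a time. The operator $\bbS_\lambda$ has an explicit denominator $e_\lambda$, a product of weights of $\bN[t^{-1}]$. If $a\in\sA^\hbar_{G,\bN}$, then $a_\lambda/e_\lambda$ has only simple poles, and they lie along the affine roots $\alpha+k\hbar$. For $k=0$, Weyl symmetry removes the pole. For $k\geq1$, the terms of $\sum a_\lambda\bbS_\lambda$ are paired by the affine reflection, and the following congruence cancels the pole in each pair.

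\begin{keylem}[= Lemma~\ref{lem:key}]
For every root $\alpha$ and every $k\geq1$,
\[
e_{k\alpha^\vee}\,\bbS_{k\alpha^\vee}\equiv e_{k\alpha^\vee}\,s_\alpha\pmod{\alpha+k\hbar}.
\]
\end{keylem}

It holds because the $\mathrm{SL}_2$-bundle $\oh(k)\oplus\oh(-k)$ on $\PP^1$ deforms to the trivial bundle, equivariantly for the subtorus $\alpha+k\hbar=0$.

\subsection*{Relations with other constructions}

\subsubsection*{The original proof}
In~\cite{CCL}, sections are counted in families over resolutions of affine Schubert varieties. This needs the universal $G$-torsor, twisting maps, a new presentation of $\sA^\hbar_{G,\bN}$, and a comparison of the resulting operators with the abelian ones. The sequel~\cite{CCCL} applies the same method to the affine flag variety. Maximality is deduced in~\cite{CCL} from a Peterson isomorphism, a coproduct and a K\"unneth formula. We use none of these ingredients.

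We do keep three ideas from~\cite{CCL}: the $G$-equivariant Novikov variables, the use of the polar part of a section to restore properness, and an induction on leading terms. In particular, Proposition~\ref{prop:pole} is the case of their Key Lemma in which the base is one fixed point. We prove it directly.

\subsubsection*{The abelian case}
The operators $\bbS_\lambda$ and their factorization through the fundamental solution come from~\cite{OP,BMO,MO}, and from~\cite{Iri} for big quantum cohomology. Proposition~\ref{prop:factor} repeats that computation using pushforwards, so that $X^T$ may be noncompact.

\subsubsection*{Symplectic constructions}
Our Key Lemma refines Seidel's theorem that a contractible loop acts trivially on quantum cohomology~\cite{Sei}. For $\bN=0$ it says that affine Demazure operators act without poles. For compact monotone manifolds, such an action was constructed by Gonz\'alez, Mak and Pomerleano~\cite{GMP}. Earlier descriptions of the Coulomb branch by regularity conditions, which use a dilation parameter, are in~\cite{Tel,GMP2}.

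\subsubsection*{Residue conditions}
Descriptions of algebras by simple poles with paired residues originate in~\cite{GKV}. For Coulomb branches, see Schrader and Shapiro~\cite{SS} and Klyuev~\cite{Kly}. When $X$ is a point and $\tau=0$, our pairing of poles is the argument of~\cite[Proposition~2.1]{Kly}. The description with matter in~\cite{Kly} assumes that matter factors do not cancel against root factors. We need only necessary conditions, but without that assumption, and obtain them by localization in codimension one in the manner of~\cite{CS,GKM}.

\subsection*{Structure of the paper}
Section~\ref{Coulomb} contains two lemmas on the coefficients of elements of the Coulomb branch algebra. Section~\ref{abelian} treats abelian shift operators. The Key Lemma and Theorem~\ref{thm:regular} are proved in Section~\ref{regularity}, and Theorem~\ref{thm:maximal} and the Corollary in Section~\ref{characterization}.

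\subsubsection*{Conventions}
From now on we fix a flavour symmetry $\xi$, possibly trivial, and omit it from the notation. We put $\bT=\hT\times\Cxh$, $R=H^\bullet_\bT(\pt)$ and $\sA=\sA^{\hbar,\xi}_{G,\bN}$. For an irreducible homogeneous $p\in R$, the subscript $(p)$ means that the homogeneous elements prime to $p$ are inverted. Borel--Moore homology is written $H_\bullet$, and is identified with cohomology on smooth varieties. Coefficients are complex unless stated otherwise.

\section{Coulomb branches}\label{Coulomb}

\subsubsection*{Affine roots}
Let $\oh=\C[[t]]$ and $\ok=\C(\!(t)\!)$. The group $\Cxh$ acts on loops by $g(t)\mapsto g(zt)$ and acts trivially on $\bN$. For a root $\alpha$, let $U_{\pm\alpha}\colon\C\to G$ be the root subgroups coming from a homomorphism $\mathrm{SL}_2\to G$, and let $\dot s_\alpha$ be the image of $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Multiplying $2\times2$ matrices gives
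\begin{equation}\label{eq:sl2}
U_\alpha(u)=U_{-\alpha}(u^{-1})\,\alpha^\vee(u)\,\dot s_\alpha\,U_{-\alpha}(u^{-1}).
\end{equation}
An \emph{affine root} is a weight $p=\alpha+k\hbar$ with $k\in\Z$; up to sign we may take $k\geq0$. Its reflection $s=t^{k\alpha^\vee}s_\alpha$ acts on coweights and on characters of $\hT$ by
\begin{equation}\label{eq:reflection}
s\lambda=s_\alpha\lambda+k\alpha^\vee,\qquad s(\chi)=\chi-\chi(\alpha^\vee)\,p,
\end{equation}
and fixes $\hbar$. Thus $s$ exchanges the regions $\alpha(\lambda)>k$ and $\alpha(\lambda)<k$, and acts trivially on $R/pR$.

\subsubsection*{The BFN algebra}
The $\bT$-fixed points of $\Gr_G=G_\ok/G_\oh$ are the points $t^\lambda$. Let $\BT\supset\BR$ be the spaces over $\Gr_G$ with fibres $g\bN_\oh\supset g\bN_\oh\cap\bN_\oh$ at $[g]$. Over a finite-dimensional, locally closed, $\bT$-stable subset $Z$, we make them finite-dimensional by dividing by $t^dg\bN_\oh$ with $d\gg0$. Pushforward followed by the Thom isomorphism gives
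\[
\zeta_Z\colon H^\bT_\bullet(\BR|_Z)\longrightarrow H^\bT_\bullet(\BT|_Z)\cong H^\bT_\bullet(Z).
\]
These maps commute with closed pushforward and with open restriction. Writing $t^\lambda$ also for the class of the fixed point, we identify $H^\bT_\bullet(\Gr_G)_\loc$ with $\sD$. Then $\sA\subset\sD$ consists of the $W$-invariant elements in the images of the $\zeta_Z$, where $Z$ is a closed finite union of $G_\oh$-orbits. It is a graded subalgebra~\cite[Section~5]{BFN}.

Let $\eta_j$ be the $\hT$-weights of $\bN$, counted with multiplicity. The fibre of $\BT/\BR$ at $t^\lambda$ is
\[
\BS_\lambda=t^\lambda\bN[t]\cap t^{-1}\bN[t^{-1}].
\]
Its Euler class, and the Euler class of the tangent space of the orbit $\Gr^\lambda=G_\oh t^\lambda$ at $t^\lambda$, are
\begin{equation}\label{eq:euler}
e_\lambda=\prod_j\ \prod_{\eta_j(\lambda)\leq c<0}(\eta_j+c\hbar),\qquad
\epsilon_\lambda=\prod_\alpha\ \prod_{0\leq c<\alpha(\lambda)}(\alpha+c\hbar).
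\end{equation}
If $Z$ is smooth and lies in one $G_\oh$-orbit, then $\BR|_Z$ is a subbundle of $\BT|_Z$. Every class on it has the form $\gamma\cap[\BR|_Z]$ with $\gamma\in H^\bullet_\bT(Z)$, and for $t^\lambda\in Z$,
\begin{equation}\label{eq:coefficient}
\text{the coefficient of $t^\lambda$ in }\ \zeta_Z(\gamma\cap[\BR|_Z])\ \text{ is }\ \frac{\gamma|_{t^\lambda}\,e_\lambda}{e(T_{t^\lambda}Z)}.
\end{equation}

\subsubsection*{Poles and leading terms}
\begin{lem}\label{lem:residue}
Let $a=\sum a_\lambda t^\lambda\in\sA$, and let $p\in R$ be irreducible and homogeneous.
\begin{enumerate}
\item If $p$ is not proportional to an affine root, then $a_\lambda\in e_\lambda R_{(p)}$ for all $\lambda$.
\item Let $p=\alpha+k\hbar$ with $k\geq0$, and let $s$ be its reflection. If $\alpha(\lambda)=k$, then $a_\lambda\in e_\lambda R_{(p)}$. If $\alpha(\lambda)>k$, then
\[
p\,a_\lambda\in e_\lambda R_{(p)}\qquad\text{and}\qquad a_\lambda+a_{s\lambda}\in R_{(p)}.
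\]
\end{enumerate}
\end{lem}

\begin{proof}
Choose a closed finite union $Z$ of $G_\oh$-orbits such that $a$ is in the image of $\zeta_Z$. Let $A\subset\bT$ be the smallest subtorus whose Lie algebra contains $\{p=0\}$. By the localization theorem, the equivariant Borel--Moore homology of a $\bT$-variety is supported on the union of the Lie algebras of its stabilizers. Hence $H^\bT_\bullet(\BR|_{Z\setminus Z^A})_{(p)}=0$. It follows that $a$ is an $R_{(p)}$-linear combination of elements in the images of the $\zeta_C$, where $C$ runs over the connected components of $Z^A$. The asserted conditions are $R_{(p)}$-linear, so it suffices to check them on these images.

In case (2), choose a Borel subgroup for which $\alpha$ is positive. The Iwahori orbit of $t^\lambda$ is $\bT$-equivariantly the product of those affine root subgroups of the Iwahori group that move $t^\lambda$. Their weights are pairwise non-proportional. So in case (1), $Z^A$ consists of $\bT$-fixed points. In case (2), it also contains the lines $\{U_\alpha(ut^k)t^\lambda:u\in\C\}$ for $t^\lambda\in Z$ with $\alpha(\lambda)>k$, and nothing else. For such $\lambda$, the element $U_{-\alpha}(u^{-1}t^{-k})$ fixes the point $t^\lambda$, so \eqref{eq:sl2} gives
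\[
U_\alpha(ut^k)\,t^\lambda=U_{-\alpha}(u^{-1}t^{-k})\,t^{s\lambda}\longrightarrow t^{s\lambda}\qquad(u\to\infty).
\]
Thus $C$ is either a point or such a line together with $t^{s\lambda}$.

If $C=\{t^\mu\}$, the image of $\zeta_C$ is $Re_\mu t^\mu$, which satisfies all the conditions. Otherwise an element of the image has the form $bt^\lambda+b't^{s\lambda}$. Restricting to the line and using \eqref{eq:coefficient} gives $pb\in e_\lambda R$. Pushing forward from the complete curve $C$ to a point gives $b+b'\in R$.
\end{proof}

Put $|\lambda|=\dim\Gr^\lambda=\sum_{\alpha>0}|\alpha(\lambda)|$, and let $W_\lambda\subset W$ be the stabilizer of $\lambda$. The next lemma recalls the dressed monopole operators of~\cite[Section~6]{BFN}.

\begin{lem}\label{lem:monopole}
For $\lambda\in\Lambda$ and $P\in R^{W_\lambda}$, the algebra $\sA$ contains an element of the form
\[
\sum_{w\in W/W_\lambda}w\Bigl(\frac{Pe_\lambda}{\epsilon_\lambda}\Bigr)t^{w\lambda}+\sum_{|\mu|<|\lambda|}b_\mu t^\mu .
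\]
\end{lem}

\begin{proof}
The orbit $\Gr^\lambda$ is an affine bundle over a partial flag variety with fixed points $W/W_\lambda$. It therefore carries a $W$-invariant class $\gamma$ with $\gamma|_{t^{w\lambda}}=w(P)$. Over the boundary of the orbit, $\BR$ is paved by vector bundles over Iwahori orbits, so it has no odd homology. Hence $\gamma\cap[\BR|_{\Gr^\lambda}]$ extends over the closure of the orbit. Average an extension over $W$ and apply \eqref{eq:coefficient}.
\end{proof}

\section{Shift operators I: the abelian case}\label{abelian}

\subsection{Quantum cohomology}\label{qh}
Our hypotheses on $X$ are those of~\cite{CCL}. It is a smooth $\hG$-variety, projective over its affinization, and an auxiliary $\Cx$-action commuting with $G$ contracts the affinization to a point. We fix a proper $\hG$-equivariant morphism $f\colon X\to\bN$.

The auxiliary action is used only once. It implies that $H^\bullet(X)$ is pure~\cite[Section~1]{HRV}, so the Leray spectral sequence for $H^\bullet_{\hG}(X)$ degenerates. Hence
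\[
H:=H^\bullet_\bT(X)
\]
is a free $R$-module with a basis of $W$-invariant classes, and $H^W=H^\bullet_{\hG}(X)[\hbar]$.

The Novikov variables $q^d$ are indexed by ordinary equivariant homology classes $d\in H_2^{\mathrm{ord},G}(X;\Z)$, with $\deg q^d=2\langle c_1^G(X),d\rangle$. Let $\tau=\sum\tau^i\phi_i$, where $\{\phi_i\}$ is a homogeneous $\C$-basis of $H^\bullet_{\hG}(X)$ and $\deg\tau^i=2-\deg\phi_i$. The symbol $[[q,\tau]]$ denotes graded series whose $q$-exponents lie in finitely many translates of the semigroup of effective classes. The group $W$ fixes $q$ and $\tau$.

Write $\star$ for the big quantum product and $\deg$ for the total degree operator. The quantum connection consists of
\begin{gather*}
\nabla_{\tau^i}=\partial_{\tau^i}-\hbar^{-1}\phi_i\star,\qquad
\nabla_D=Dq\partial_q-\hbar^{-1}D\star\quad(D\in H^2_{\hG}(X)),\\
\nabla_{\hbar\partial_\hbar}=\tfrac12(\deg-\dim X)-\nabla_{c_1(X)}-\tfrac12\sum_i\deg(\tau^i)\,\tau^i\nabla_{\tau^i},
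\end{gather*}
where $Dq\partial_q\,q^d=\langle D,d\rangle q^d$. Expanding the last line gives the familiar expression in the Euler vector field and the grading operator. The fundamental solution is
\[
\bbM(\gamma)=\gamma+\sum_{(\beta,n)\neq(0,0)}\frac{q^\beta}{n!}\,\ev_{2*}\Bigl(\frac{\ev_1^*\gamma}{\hbar-\psi_1}\prod_{i=3}^{n+2}\ev_i^*\tau\cap[\overline M_{0,n+2}(X,\beta)]^\vir\Bigr).
\]
Define $\bbM'$ by the same formula with $-\hbar-\psi_2$ in place of $\hbar-\psi_1$. By localization, both are invertible $R_\loc$-linear operators of degree zero on $H_\loc[[q,\tau]]$. They commute with $W$. The topological recursion relation and the divisor equation give the quantum differential equation~\cite{Giv,Pan}:
\begin{equation}\label{eq:qde}
\nabla_{\tau^i}\circ\bbM=\bbM\circ\partial_{\tau^i},\qquad
\nabla_D\circ\bbM=\bbM\circ(Dq\partial_q-\hbar^{-1}D\,\cup).
\end{equation}

\subsection{Seidel spaces}
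For $g\in G(\C[t^{\pm1}])$, let $\sE_g(X)\to\PP^1$ be the $X$-bundle with fibre coordinates $x_0$ over $t\neq\infty$ and $x_\infty$ over $t\neq0$, glued by $x_\infty=g(t)x_0$. Suppose that $\lambda\in\Lambda$ and a subtorus $A\subset\bT$ satisfy
\begin{equation}\label{eq:equivariant}
g(z^{-1}t)\,h\,\lambda(z)=h\,g(t)\qquad\text{for all }(h,z)\in A.
\end{equation}
The basic example is $g=t^\lambda$ and $A=\bT$. Then $A$ acts on $\sE_g(X)$ by
\[
(t,x_0)\mapsto(z^{-1}t,\,h\lambda(z)x_0),\qquad(t,x_\infty)\mapsto(z^{-1}t,\,hx_\infty).
\]
The fibre at $\infty$ is $X$. The fibre $X^\lambda$ at $0$ is $X$ with the action twisted by $(h,z)\mapsto(h\lambda(z),z)$. The identity map induces $\Phi_\lambda\colon H\to H^\bullet_\bT(X^\lambda)$, and $\Phi_\lambda(\chi)=\chi+\chi(\lambda)\hbar$ for characters $\chi$ of $\hT$.

The gluing is by elements of $G$ and the action is by elements of $\hG$. So there are natural maps $\sE_g(X)\to[X/G]$ and $[\sE_g(X)/A]\to[X/\hG]$. The first gives each curve a degree in $H_2^{\mathrm{ord},G}(X;\Z)$. Pulling back $\tau$ along the second gives a class $\hat\tau$, which restricts to $\tau$ on $X$ and to $\Phi_\lambda\tau$ on $X^\lambda$.

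Let $\cM_{d,n}(g)$ be the stack of genus-zero stable maps to $\sE_g(X)$ of degree $d$ and of degree one over $\PP^1$, with markings $y_0,y_\infty,y_1,\dots,y_n$, such that $y_0$ and $y_\infty$ lie over $0$ and $\infty$. Its virtual class is the Gysin pullback of the usual one along $\{(0,\infty)\}\to\PP^1\times\PP^1$. For $\gamma\in H$, put
\[
\Theta_{d,n}(\gamma)=\ev_0^*(\Phi_\lambda\gamma)\prod_{i=1}^n\ev_i^*\hat\tau\cap[\cM_{d,n}(g)]^\vir .
\]
In the coordinate $x_\infty$, the space of sections of the vector bundle $\sE_g(\bN)$ is
\[
\Gamma_g=g\bN[t]\cap\bN[t^{-1}].
\]

\begin{lem}\label{lem:proper}
Composition with $f$ defines a proper morphism $\sigma\colon\cM_{d,n}(g)\to\Gamma_g$, and $\sigma(\infty)=f\circ\ev_\infty$. The same holds when $g$ depends polynomially on a parameter.
\end{lem}

\begin{proof}
A degree-one map $\pi\colon\Sigma\to\PP^1$ from a nodal curve of genus zero satisfies $\pi_*\oh_\Sigma=\oh_{\PP^1}$, also in families. So every section of $\pi^*\sE_g(\bN)$ is pulled back from $\PP^1$. This defines $\sigma$, and exhibits $\cM_{d,n}(g)$ as a closed substack of the stack of stable maps to the fibres of
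\[
\sE_g(X)\times_{\sE_g(\bN)}(\Gamma_g\times\PP^1)\longrightarrow\Gamma_g .
\]
This morphism is proper. A $G$-linearized ample line bundle on $X$, twisted by a large power of $\oh_{\PP^1}(1)$, induces a relatively ample bundle, whose degree on our curves is determined by $d$. Stable maps of fixed degree to the fibres of a projective morphism form a stack that is proper over the base~\cite[Theorem~1.4.1]{AV}. With a parameter, replace $\Gamma_g$ by the total space of the family of the $\Gamma_g$.
\end{proof}

For $g=t^\lambda$ we have $\Gamma_g=\bN\oplus\BS_\lambda$. The weights of $\BS_\lambda$ are nonzero, so the $\bT$-fixed locus of $\cM_{d,n}(t^\lambda)$ lies in $\sigma^{-1}(\bN)$. By Lemma~\ref{lem:proper} this locus is proper over $\bN$, hence over $X$. Therefore $\ev_{\infty*}$ can be defined on localized homology by pushing forward from the fixed locus.

\begin{df}\label{df:shift}
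The \emph{shift operator} of $\lambda\in\Lambda$ is
\[
\bbS_\lambda(\gamma)=\sum_{d,n}\frac{q^d}{n!}\,\ev_{\infty*}\Theta_{d,n}(\gamma),\qquad g=t^\lambda .
\]
\end{df}

When $X^T$ is proper, this is the usual definition. Let $j_\lambda\colon\bN[t^{-1}]\to\BS_\lambda$ be the $\bT$-equivariant projection.

\begin{prop}\label{prop:pole}
For $\gamma\in H$, every coefficient of $e_\lambda\bbS_\lambda(\gamma)$ lies in $H$. More precisely, under the identification $H^\bullet_\bT(X\times\BS_\lambda)=H$,
\begin{equation}\label{eq:honest}
e_\lambda\bbS_\lambda(\gamma)=\sum_{d,n}\frac{q^d}{n!}\,(\ev_\infty,j_\lambda\sigma)_*\Theta_{d,n}(\gamma).
\end{equation}
\end{prop}

\begin{proof}
The map $(\ev_\infty,j_\lambda\sigma)$ is proper, because its composition with $f\times\id$ is $\sigma$. On the fixed locus it is $\ev_\infty$ followed by the zero section $X\to X\times\BS_\lambda$. Pushforward along the zero section is multiplication by $e_\lambda$.
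\end{proof}

\subsection{Module property}
Put $(x)_m=\prod_{0\leq c<m}(x+c\hbar)$ for $m\geq0$, and $(x)_m=\prod_{m\leq c<0}(x+c\hbar)^{-1}$ for $m<0$. Let $F$ be a component of $X^{\hT}$. Let $r_i$ be the equivariant Chern roots of $N_{F/X}$, and $\chi_i$ their weights. A point $x\in F$ gives a constant section of $\sE_{t^\lambda}(X)$. Its degree $d_{\lambda,F}$ is the image of $\lambda$ under a homomorphism $\Lambda\cong H_2^{\mathrm{ord},T}(x;\Z)\to H_2^{\mathrm{ord},G}(X;\Z)$, and $d_{w\lambda,wF}=d_{\lambda,F}$ for $w\in W$. The tangent weights of $\PP^1$ at $0$ and $\infty$ are $-\hbar$ and $\hbar$, so localization on the section gives
\begin{equation}\label{eq:degree}
\langle D,d_{\lambda,F}\rangle=-D|_x(\lambda)\qquad(D\in H^2_{\hG}(X)).
\end{equation}
Define an operator $\mathsf S_\lambda$ on $H_\loc[[q,\tau]]$ by
\begin{equation}\label{eq:classical}
\mathsf S_\lambda(\gamma)|_F=q^{d_{\lambda,F}}\prod_i(r_i)_{\chi_i(\lambda)}\cdot(\Phi_\lambda\gamma)|_F .
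\end{equation}

\begin{prop}[{cf.~\cite[Theorem~3.14]{Iri}}]\label{prop:factor}
We have $\bbS_\lambda=\bbM\circ\mathsf S_\lambda\circ\bbM^{-1}$. In particular, $\bbS_\lambda$ acts on $H_\loc[[q,\tau]]$ and does not depend on $f$ or $\bN$.
\end{prop}

\begin{proof}
A $\bT$-fixed stable map consists of the constant section through a point of some $F$, with $\hT$-fixed trees attached in the fibres $X^\lambda$ and $X$. So the fixed locus is a disjoint union of products $K_0\times_FK_\infty$. Here $K_0$ and $K_\infty$ are fixed loci of stable maps to the two fibres, with one extra marking, the node, mapped to $F$.

Apply the normalization sequence at the two nodes to the obstruction theory. Its fixed part shows that the virtual class is the Gysin pullback of $[K_0]^\vir\times[K_\infty]^\vir$ along the diagonal of $F$. Its moving part shows that the inverse Euler class of the virtual normal bundle is
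\begin{equation}\label{eq:three}
\frac{e(N_{F/X^\lambda})}{e(\cN_0)(-\hbar-\psi_0)}\cdot\frac{e(N_{F/X})}{e(\cN_{\mathrm{sec}})}\cdot\frac1{e(\cN_\infty)(\hbar-\psi_\infty)} .
\end{equation}
Here $\cN_0,\cN_\infty$ are the virtual normal bundles of $K_0,K_\infty$, the classes $\psi_0,\psi_\infty$ are taken at the nodes, and $\cN_{\mathrm{sec}}=H^0-H^1$ of $\sE_{t^\lambda}(N_{F/X})$ along the constant section. The weights $\mp\hbar$ for moving the trees along $\PP^1$ are cancelled by the conditions on $y_0$ and $y_\infty$. If there is no tree at $0$, then $K_0=F$ and the first factor is $1$. If there is no tree at $\infty$, then $K_\infty=F$ and the last factor is $1/e(N_{F/X})$.

We insert \eqref{eq:three} into the virtual localization formula~\cite{GP}. The map $K_0\to F$ is proper. By base change, we may therefore push forward from $K_0$ to $F$, pull back to $K_\infty$, and then push forward to $X$.

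Summed over all $K_0$, the first factor gives the localization formula for $(\Phi_\lambda\bbM'\gamma)|_F$. By the \v Cech complex, each root $r_i$ contributes to $\cN_{\mathrm{sec}}$ the weights $r_i+c\hbar$ with $c\geq\chi_i(\lambda)$, minus those with $c\geq1$. So the second factor is $\prod_i(r_i)_{\chi_i(\lambda)}$, and the section contributes $q^{d_{\lambda,F}}$. Summed over all $F$ and $K_\infty$, the third factor gives the localization formula for $\bbM$. Hence $\bbS_\lambda=\bbM\,\mathsf S_\lambda\,\bbM'$.

Finally, take $\lambda=0$. By Proposition~\ref{prop:pole}, the coefficients of $\bbM\bbM'=\bbS_0$ are polynomial in $\hbar$. Both $\bbM$ and $\bbM'$ are $\id+O(\hbar^{-1})$ as $\hbar\to\infty$. Thus $\bbM\bbM'=\id$, as in~\cite{Giv}.
\end{proof}

\begin{cor}\label{cor:formal}
The map $\bbS_{G,X}$ is a graded action of $\sD$ on $H_\loc[[q,\tau]]$, and $w\bbS_\lambda w^{-1}=\bbS_{w\lambda}$ for $w\in W$. For homogeneous $a\in\sD$,
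\[
[\nabla_{\tau^i},\bbS_{G,X}(a)]=[\nabla_D,\bbS_{G,X}(a)]=0,\qquad[\nabla_{\hbar\partial_\hbar},\bbS_{G,X}(a)]=\tfrac12\deg(a)\,\bbS_{G,X}(a).
\]
\end{cor}

\begin{proof}
The identity $(x)_{m+m'}=(x)_m(x+m\hbar)_{m'}$ gives $\mathsf S_\lambda\mathsf S_\mu=\mathsf S_{\lambda+\mu}$. From \eqref{eq:classical} we also have $\mathsf S_0=\id$, $\mathsf S_\lambda\chi=(\chi+\chi(\lambda)\hbar)\mathsf S_\lambda$ and $w\mathsf S_\lambda w^{-1}=\mathsf S_{w\lambda}$. By \eqref{eq:degree}, $\mathsf S_\lambda$ has degree zero and commutes with $Dq\partial_q-\hbar^{-1}D\,\cup$. It does not involve $\tau$. Now conjugate by $\bbM$ and use \eqref{eq:qde}. The last relation follows from the other two and the formula for $\nabla_{\hbar\partial_\hbar}$.
\end{proof}

\section{Shift operators II: regularity}\label{regularity}

Write $L=H[[q,\tau]]$ and $L_{(p)}=H_{(p)}[[q,\tau]]$.

\subsection{Deformation to the trivial bundle}

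\begin{lem}[= Key Lemma]\label{lem:key}
Let $p=\alpha+k\hbar$ with $k\geq1$, and put $\lambda=k\alpha^\vee$. Then
\[
e_\lambda(\bbS_\lambda-s_\alpha)L\subset pL .
\]
\end{lem}

\begin{proof}
It suffices to apply the operator to $\gamma\in H$. Let $A$ be the identity component of $\{(h,z)\in\bT:\alpha(h)z^k=1\}$, so that $H^\bullet_A(X)=H/pH$. Consider the loops
\[
g_u=U_\alpha(ut^k)\,t^\lambda,\qquad u\in\C,
\]
which are the images of $\left(\begin{smallmatrix}t^k&u\\0&t^{-k}\end{smallmatrix}\right)$. They all satisfy \eqref{eq:equivariant} for $A$ and $\lambda$. For $u\neq0$, \eqref{eq:sl2} gives
\[
g_u=U_{-\alpha}(u^{-1}t^{-k})\,\alpha^\vee(u)\dot s_\alpha\,U_{-\alpha}(u^{-1}t^k).
\]
The first factor is regular away from $0$ and the last is regular away from $\infty$. So
\begin{equation}\label{eq:trivialization}
x=U_{-\alpha}(-u^{-1}t^{-k})\,x_\infty=\alpha^\vee(u)\dot s_\alpha\,U_{-\alpha}(u^{-1}t^k)\,x_0
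\end{equation}
is a global fibre coordinate. In it, $A$ acts by $(t,x)\mapsto(z^{-1}t,hx)$.

We claim that the right-hand side of \eqref{eq:honest}, formed $A$-equivariantly with $g=g_u$, is defined and independent of $u$. The linear map
\[
\Gamma_{g_u}\longrightarrow\bN\oplus\BS_\lambda,\qquad\sigma\mapsto(\sigma(\infty),j_\lambda\sigma),
\]
is an isomorphism for $u=0$. It is injective for $u\neq0$, because a section of a trivial bundle is determined by its value at $\infty$. The $\Gamma_{g_u}$ form a linear scheme over $\C$, so by Nakayama's lemma these maps define a closed embedding of it into $\C\times\bN\times\BS_\lambda$. By Lemma~\ref{lem:proper}, the total space of the family $\cM_{d,n}(g_u)$ is then proper over $\C\times X\times\BS_\lambda$, via $(u,\ev_\infty,j_\lambda\sigma)$. Push forward the class $\Theta_{d,n}(\gamma)$ of the family to
\[
H^\bullet_A(\C\times X\times\BS_\lambda)=H^\bullet_A(X).
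\]
Gysin restriction to a fibre commutes with proper pushforward, and takes the virtual class of the family to that of the fibre~\cite[Proposition~7.2]{BF}. This proves the claim.

At $u=0$ we obtain $e_\lambda\bbS_\lambda(\gamma)$ modulo $p$.

At $u=1$ we have $\sigma=U_{-\alpha}(t^{-k})f(\ev_\infty)$. So $(\ev_\infty,j_\lambda\sigma)$ is the proper map $\ev_\infty$ followed by an equivariant section of $X\times\BS_\lambda\to X$, and pushforward along it is $e_\lambda\ev_{\infty*}$. The trivialization \eqref{eq:trivialization} comes from an equivariant isomorphism of principal bundles, so it preserves degrees and $\hat\tau$. It reads $x=x_\infty$ over $\infty$ and $x=\dot s_\alpha x_0$ over $0$. Moreover, on $A$,
\[
h\lambda(z)=h\,\alpha^\vee(\alpha(h))^{-1}=s_\alpha(h).
\]
Thus $\Phi_\lambda\gamma$ becomes the pullback of $\gamma$ along $x\mapsto\dot s_\alpha^{-1}x$ and $(h,z)\mapsto(s_\alpha(h),z)$, which is $s_\alpha\gamma$. So at $u=1$ we obtain $e_\lambda\bbS_0(s_\alpha\gamma)=e_\lambda s_\alpha\gamma$ modulo $p$.
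\end{proof}

\begin{exmp}
The factor $e_\lambda$ cannot be omitted. Take $G=\mathrm{SL}_2$ and $X=\bN=\C^2$, with weights $\pm\eta$ and $\alpha=2\eta$. At $\tau=0$,
\[
\bbS_{k\alpha^\vee}(1)=(\eta)_k(-\eta)_{-k}=(-1)^k\frac{\eta}{\eta+k\hbar},
\]
which equals $(-1)^{k+1}$ on $\alpha+k\hbar=0$. For odd $k$ this is $s_\alpha(1)$. For even $k$ it is not, but then $\alpha+k\hbar$ divides $e_{k\alpha^\vee}$.
\end{exmp}

\subsection{Cancellation of poles}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
By Corollary~\ref{cor:formal}, only regularity remains. Let $a\in\sA$ and $\gamma\in H^W$, and put
\[
v_\lambda=\bbS_\lambda(\gamma),\qquad v=\sum_\lambda a_\lambda v_\lambda .
\]
Then $v$ is $W$-invariant, and $e_\lambda v_\lambda\in L$ by Proposition~\ref{prop:pole}. Since $H$ is free over the factorial ring $R$, it suffices to show that $v\in L_{(p)}$ for every irreducible homogeneous $p$.

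\smallskip
\emph{Case 1: $p$ is not proportional to an affine root.} Every term $a_\lambda v_\lambda$ lies in $L_{(p)}$, by Lemma~\ref{lem:residue}(1).

\smallskip
\emph{Case 2: $p=\alpha$.} Lemma~\ref{lem:residue}(2), applied to $\alpha$ and to $-\alpha$, gives $\alpha v\in L_{(p)}$. In a $W$-invariant basis of $H$, the coordinates of $\alpha v$ change sign under $s_\alpha$. They therefore vanish on $\alpha=0$, so $v\in L_{(p)}$.

\smallskip
\emph{Case 3: $p=\alpha+k\hbar$ with $k\geq1$.} A linear form $\eta_j+c\hbar$ with $c<0$ is proportional to $p$ exactly when $\eta_j=(c/k)\alpha$. For such a form, the condition $\eta_j(\lambda)\leq c$ in \eqref{eq:euler} reads $\alpha(\lambda)\geq k$. Hence there is an integer $m\geq0$, independent of $\lambda$, such that
\begin{equation}\label{eq:order}
\operatorname{ord}_pe_\lambda=\begin{cases}m&\text{if }\alpha(\lambda)\geq k,\\0&\text{if }\alpha(\lambda)<k.\end{cases}
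\end{equation}
Let $s$ be the reflection of $p$, and put $\mathbf s=\bbS_{k\alpha^\vee}\circ s_\alpha$. Since $\alpha(k\alpha^\vee)=2k$, Lemma~\ref{lem:key} gives
\begin{equation}\label{eq:demazure}
p^{m-1}(\mathbf s-1)\theta\in L_{(p)}
\end{equation}
for $\theta\in L$. The same holds for $\theta/b$, where $b\in R$ is homogeneous and prime to $p$. Indeed,
\[
(\mathbf s-1)\frac\theta b=\frac{(\mathbf s-1)\theta}{s(b)}+\frac{b-s(b)}{b\,s(b)}\,\theta,
\]
and $s(b)\equiv b\pmod p$ by \eqref{eq:reflection}.

The terms of $v$ with $\alpha(\lambda)=k$ lie in $L_{(p)}$ by Lemma~\ref{lem:residue}(2). The others come in pairs indexed by $\lambda$ and $\mu=s\lambda$, with $\alpha(\lambda)>k>\alpha(\mu)$. Since $\gamma$ is $W$-invariant, Corollary~\ref{cor:formal} gives $v_\lambda=\mathbf s\,v_\mu$. Therefore
\[
a_\lambda v_\lambda+a_\mu v_\mu=(a_\lambda+a_\mu)\,v_\mu+a_\lambda\,(\mathbf s-1)v_\mu .
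\]
By \eqref{eq:order}, the denominator $e_\mu$ of $v_\mu$ is prime to $p$. By Lemma~\ref{lem:residue}(2), we have $a_\lambda+a_\mu\in R_{(p)}$ and $a_\lambda\in p^{m-1}R_{(p)}$. So the first summand lies in $L_{(p)}$, and by \eqref{eq:demazure} so does the second.
\end{proof}

\begin{cor}
The map $\Psi(a)=\bbS_{G,X}(a)(1)|_{\hbar=0}$ is a graded ring homomorphism from $\sA/\hbar\sA$ to the big quantum cohomology $QH^\bullet_{\hG}(X)$.
\end{cor}

\begin{proof}
The regular operator $\bbS_{G,X}(a)$ commutes with $\hbar\nabla_{\tau^i}$. Modulo $\hbar$ it therefore commutes with every $\phi_i\star$, so it is quantum multiplication by $\Psi(a)$. Composing two such operators gives $\Psi(ab)=\Psi(a)\star\Psi(b)$.
\end{proof}

\begin{rem}
This is the Seidel homomorphism of~\cite{CCL}. The application to Lagrangian subvarieties is deduced there from Theorem~\ref{thm:regular} by Gabber's integrability theorem. That deduction is unchanged, and we do not repeat it.
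\end{rem}

\section{Characterization of the Coulomb branch}\label{characterization}

\subsection{A Novikov coefficient without quantum corrections}
Let $\lambda$ be antidominant. The variety $Y_\lambda=G\times_B\bN^{\lambda<0}$ satisfies the hypotheses of Section~\ref{qh}, with the auxiliary $\Cx$ scaling the fibres. Its $\hT$-fixed points are the points $wB$ of the zero section. We identify $H_2^{\mathrm{ord},G}(Y_\lambda;\Z)=H_2^{\mathrm{ord},T}(\pt;\Z)$ with $\Lambda$ so that $d_{\mu,B}=\mu$. Then $d_{\mu,wB}=w^{-1}\mu$.

\begin{lem}\label{lem:leading}
Let $a\in\sD$, and suppose that $|\mu|\leq|\lambda|$ whenever $a_\mu\neq0$. Then the coefficient of $q^\lambda$ in $\bbS_{G,Y_\lambda}(a)(1)|_{\tau=0}$ restricts to $a_{w\lambda}\,w(\epsilon_\lambda/e_\lambda)$ at $wB$.
\end{lem}

\begin{proof}
Set $\tau=0$, and define the \emph{height} of $q^d$ to be $\langle c_1^G(G/B),d\rangle$. By \eqref{eq:degree}, it equals $\sum_{\alpha>0}\alpha(d)$. So $q^\lambda$ has height $-|\lambda|$, and every monomial $q^{w^{-1}\mu}$ in $\mathsf S_\mu$ has height at least $-|\mu|$.

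A complete connected curve in $Y_\lambda\subset G/B\times\bN$ lies in a copy of the Fano variety $G/B$. Hence all monomials in $\bbM-\id$ and $\bbM^{-1}-\id$ have positive height. By Proposition~\ref{prop:factor}, the coefficient we want is therefore the coefficient of $q^\lambda$ in $\sum a_\mu\mathsf S_\mu(1)$.

At $wB$ only $\mu=w\lambda$ contributes. The tangent weights of $Y_\lambda$ at $B$ are the negative roots and the $\eta_j$ with $\eta_j(\lambda)<0$. By \eqref{eq:classical} and \eqref{eq:euler}, the contribution is
\[
a_{w\lambda}\;w\Bigl(\prod_{\alpha<0}(\alpha)_{\alpha(\lambda)}\prod_{\eta_j(\lambda)<0}(\eta_j)_{\eta_j(\lambda)}\Bigr)=a_{w\lambda}\,w\Bigl(\frac{\epsilon_\lambda}{e_\lambda}\Bigr).\qedhere
\]
\end{proof}

\subsection{Maximality}

\begin{prop}\label{prop:maximal}
Let $a\in\sD$. Suppose that, for every antidominant $\lambda$, all coefficients of $\bbS_{G,Y_\lambda}(a)(1)|_{\tau=0}$ lie in $H^\bullet_{\hG}(Y_\lambda)[\hbar]$. Then $a\in\sA$.
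\end{prop}

\begin{proof}
We may assume $a\neq0$, and use induction on $\ell=\max\{|\mu|:a_\mu\neq0\}$. Let $\lambda$ be antidominant with $|\lambda|=\ell$. A class in $H^\bullet_{\hG}(Y_\lambda)[\hbar]$ restricts to $w(P)$ at $wB$, for a single $P\in R$. So Lemma~\ref{lem:leading} gives $P\in R$ with
\[
a_{w\lambda}=w(Pe_\lambda/\epsilon_\lambda)\qquad\text{for all }w\in W.
\]
Since $W_\lambda$ fixes $e_\lambda$ and $\epsilon_\lambda$, it fixes $P$. Subtract from $a$ the element of $\sA$ given by Lemma~\ref{lem:monopole}. This removes the terms indexed by $W\lambda$, and otherwise changes only terms with $|\mu|<\ell$. By Theorem~\ref{thm:regular}, it preserves the hypothesis. After finitely many such steps, either $a=0$ or $\ell$ has decreased.
\end{proof}

We now restore $\xi$ to the notation, as in the Introduction.

\begin{proof}[Proof of Theorem~\ref{thm:maximal}]
Apply Proposition~\ref{prop:maximal} with trivial flavour symmetry. It gives $\lambda$ such that some coefficient of $\bbS_{G,Y_\lambda}(a)(1)|_{\tau=0}$ lies outside $H^\bullet_G(Y_\lambda)[\hbar]$.

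Let $\tilde a\in\sD^\xi$ be a lift of $a$. The classes $e_\mu$ and the denominators of $\tilde a$ remain nonzero when the flavour parameters are set to zero, and \eqref{eq:honest} is compatible with restriction from $\hT$ to $T$. Hence $\bbS^\xi_{G,Y_\lambda}(\tilde a)(1)|_{\tau=0}$ specializes to $\bbS_{G,Y_\lambda}(a)(1)|_{\tau=0}$. So its coefficients cannot all lie in $H^\bullet_{\hG}(Y_\lambda)[\hbar]$.
\end{proof}

\begin{proof}[Proof of the Corollary]
Theorem~\ref{thm:maximal} shows that each of (b) and (c) implies (a), and Theorem~\ref{thm:regular} shows that (a) implies (c). The affine paving of $\BR$ is $\hT\times\Cxh$-stable, so every $T\times\Cxh$-equivariant class on $\BR$ lifts to a $\hT\times\Cxh$-equivariant one. Averaging over $W$, we see that every $a\in\sA^\hbar_{G,\bN}$ has a lift in $\sA^{\hbar,\xi}_{G,\bN}$. Theorem~\ref{thm:regular} was proved for arbitrary $\xi$, so (a) implies (b).
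\end{proof}

\begin{rem}
One cannot simply replace $\bN^{\lambda<0}$ by $\bN$. Take $G=\Cx$ and $X=\bN=\C$ with the standard weight $\eta$. Then $\eta^{-1}t$ is not in the Coulomb branch algebra, but it acts by the regular operator $q\,e^{(\tau-\Phi_1\tau)/\hbar}\,\Phi_1$. The same happens with flavour parameters. So the test varieties $\bN$ and $G/B\times\bN$ listed in~\cite[Section~6.4]{CCL} should be supplemented by $G/B$, which the proof there also uses.
\end{rem}

\end{document}
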